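\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cW}{\mathcal W}
\renewcommand{\Re}{\operatorname{Re}}

\title[Algebraic bodies of constant width]{Reuleaux and Rabinowitz: the least degree of an algebraic hypersurface of constant width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rabinowitz found a noncircular curve of constant width of degree $8$ and asked whether a lower degree is possible. The answer was known when the support function is a trigonometric polynomial. We answer the question in general: a planar body of constant width whose boundary lies on an algebraic curve of degree less than $8$ is a disk or a Reuleaux triangle.

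We also solve the problem in every dimension. If the real locus of a projective hypersurface is, up to a set of codimension two, the boundary of a body of constant width in $\R^n$ other than a ball, and it has no points at infinity, then its degree is at least $8$. The bound is attained for every $n$. No smoothness, symmetry or rationality is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about convex bodies of constant width in $\R^n$ with algebraic boundary, and about how small the degree of that boundary can be. We begin with the history of the question. The terminology is fixed in Section~\ref{sec:tools}.

In 1778, L.~Euler \cite{Euler} observed that the involutes of a curve with three cusps can have the same width in all directions without being circles. The best known example, made of three circular arcs centered at the vertices of an equilateral triangle, is named after F.~Reuleaux. Real analytic examples in all dimensions were given by J.~P.~Fillmore \cite{Fillmore}; see \cite{MMO} for an account of the subject. In 1997, S.~Rabinowitz looked for an example given by a single polynomial equation.

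\begin{thmx}[Rabinowitz \cite{Rab}]\label{thm:Rab}
There is a noncircular curve of constant width that lies on an irreducible algebraic curve of degree $8$.
\end{thmx}

The real zero set of his polynomial also contains isolated points. C.~Panraksa and L.~C.~Washington \cite{PW} and Y.~Martinez-Maure \cite{MM} gave octics without them. Rabinowitz asked for the lowest degree of a polynomial whose graph is a noncircular curve of constant width. The closest earlier work is due to M.~Bardet and T.~Bayen.

\begin{thmx}[Bardet and Bayen \cite{BB}]\label{thm:BB}
If the support function of a curve of constant width is a trigonometric polynomial of degree $2N+1\ge3$, then the curve has degree $4N+4$.
\end{thmx}

In \cite{BB}, having such a support function is the definition of an algebraic curve of constant width, so Theorem~\ref{thm:BB} answers the question within that class. However, the support function of an algebraic curve is in general only a (piecewise) algebraic function. For instance, $1+\varepsilon\cos3\theta/\sqrt{2+\cos2\theta}$ gives an algebraic curve of constant width for small $\varepsilon$. The curve may have positive genus and many complex tangents in each direction, and its degree may be lower than that of the nearby parallel curves.

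Bardet and Bayen also raised the corresponding problem for surfaces. They computed partial degrees for a list of spherical harmonics and described the general determination of the degree as a difficult question \cite[\S3]{BB}. Surfaces of constant width with rational support function were studied by Guilfoyle and Klingenberg \cite{GK}. We know of no earlier general lower bound for $n\ge3$. Our contributions are the following.

\begin{itemize}
\item We show that the disk and the Reuleaux triangle are the only planar bodies of constant width whose boundary lies on a curve of degree at most $7$, reducible or not (Theorem~\ref{thm:plane}). This settles Rabinowitz's question.
\item We show that in every dimension, $8$ is the least degree of a projective hypersurface whose real locus is the boundary of a nonspherical body of constant width (Theorem~\ref{thm:main}). Additional real points in codimension two are allowed in the affine part. If the support function is smooth, real points at infinity are allowed too, as long as the affine real locus is compact.
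\end{itemize}

The method is to read constant width as a closure property in tangent coordinates: moving every oriented tangent hyperplane inward by the width maps the complex hypersurface to itself. The real points force the family of all parallel hypersurfaces to have degree greater than $6$. The main difficulty is that one member of this family can have smaller degree than the family. We show that this forces some isotropic lines to meet the hypersurface four times, for which there is not enough room in the critical case.

Section~\ref{sec:tools} collects the tools and the extremal example. Section~\ref{sec:plane} treats the plane and is independent of what follows. Section~\ref{sec:self} studies self-parallel hypersurfaces, and Section~\ref{sec:main} contains the theorem in $\R^n$ and a discussion of its hypotheses.

\section{The toolbox}\label{sec:tools}

\subsection{Tool set 1: Constant width in tangent coordinates}

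Let $\bbS$ be the unit sphere of $\R^n$, and let $K\subset\R^n$ be a convex body with support function $h(u)=\max_{x\in K}x\cdot u$. The pair $(u,h(u))$ gives the tangent coordinates of a supporting hyperplane. The body has \emph{constant width} $w=2r$ if
$$
p(u):=h(u)-r\|u\|
$$
is odd. Then $h$ is of class $C^{1,1}$ away from the origin, see \cite{Howard}. Thus $m:=\nabla p$ is an even Lipschitz map on $\bbS$, and
$$
x_K(u):=m(u)+ru,\qquad u\in\bbS,
$$
is the only point of $\partial K$ with outer normal $u$. We have $x_K(-u)=x_K(u)-wu$, and $K$ is a ball exactly when $p$ is linear.

\begin{definition}\label{def:defines}
A real polynomial $f$ \emph{defines} $K$ if its real zero set $Z_\R(f)$ is compact and
$$
\partial K\subset Z_\R(f)\subset\partial K\cup\Sigma
$$
for some real algebraic set $\Sigma$ of dimension at most $n-2$.
\end{definition}

We write $f_j$ for the homogeneous part of $f$ of degree $j$. If $\deg f=d$, the \emph{leading form} $f_d$ is definite exactly when the projective closure of $\{f=0\}$ has no real points at infinity.

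\begin{example}\label{ex:octic}
We recall the octics of \cite{Rab,PW,MM}. Let $h(\theta)=r+\cos3\theta$ with $r\ge8$, so that $h+h''\ge0$. In the coordinates $Z=x_1+ix_2$, $W=x_1-ix_2$, and with $z=e^{i\theta}$, the boundary is
$$
Z=rz-z^4+2z^{-2},\qquad W=rz^{-1}-z^{-4}+2z^2 .
$$
This parametrization is birational, since $z^2=-dZ/dW$ and $Z(z)\ne Z(-z)$. It has two poles of order $4$, at the circular points. Hence the equation $f=0$ of the curve has degree $8$ and leading form $(x_1^2+x_2^2)^4$.

A parameter $z=\varrho e^{i\theta}$ with $\varrho\neq1$ gives a real point only if $Z(z)=Z(1/\bar z)$. With $c=\varrho+1/\varrho>2$, this reads $r=c(c^2-2)e^{3i\theta}+2ce^{-3i\theta}$, which forces $e^{3i\theta}=1$ and $r=c^3>8$. So there are at most three additional real points, and none when $r=8$.

The polynomial $f$ is even in $x_2$. Replacing $x_2^2$ by $x_2^2+\dots+x_n^2$, we get an octic with definite leading form that defines a body of revolution of constant width in $\R^n$. Its support function is analytic, and for $r=8$ its real zero set is exactly the boundary.
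\end{example}

\subsection{Tool set 2: The absolute quadric and dual varieties}

On $\C^n$ we use the \emph{bilinear} product $x\cdot y=\sum x_jy_j$, the quadratic form $s(x):=x\cdot x$, and the Hermitian norm $\|x\|$. A nonzero vector $x$, or a line with direction $x$, is \emph{isotropic} if $s(x)=0$. The complex sphere $Q:=\{s=1\}$ meets the hyperplane at infinity $\P^{n-1}$ transversally, along the \emph{absolute} $Q_\infty:=\{s=0\}$.

The \emph{dual} $A^*$ of an irreducible variety $A\subset\P^{n-1}$ is the closure of the set of normals to its tangent hyperplanes. We use the biduality theorem $A^{**}=A$, see \cite[Ch.~1]{GKZ}. Note that $Q_\infty^*=Q_\infty$.

\begin{lem}\label{lem:dual}
Let $n\ge3$. If an irreducible hypersurface $A\subset\P^{n-1}$ has no real points, then $A^*$ is a hypersurface.
\end{lem}

\begin{proof}
The function $\Phi(u)=|s(u)|/\|u\|^2$ on $\P^{n-1}$ is at most $1$, with equality only at real points. If $0<\Phi(u)<1$, normalize $s(u)=1$ and let $H_u$ be the hyperplane orthogonal to $u-\Phi(u)\bar u$. It contains $u$.

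The manifold of flags (point, hyperplane) has real dimension $4n-6$, and the flags $(u,H_u)$ form a subset of dimension $2n-2$. The singular points of $A$ whose tangent cone is supported on a hyperplane give a set of flags of dimension at most $2n-6$. The projective group acts transitively on flags. So after moving $A$ by a generic projective transformation close to the identity, these two sets are disjoint, $A\neq Q_\infty$, and $A$ still has no real points.

Let $c\in(0,1)$ be the maximum of $\Phi$ on $A$, attained at $u$ with $s(u)=1$, and put $\xi=u-c\bar u$. On the affine cone over $A$,
\begin{equation}\label{eq:support}
\Re s(x)-c\|x\|^2\le0,
\end{equation}
with equality at $u$. Hence $\Re(\xi\cdot v)\le0$ on the tangent cone at $u$. This cone is complex, so it equals $H_u$. Therefore $u$ is a smooth point of $A$.

The space $V=\{u,\bar u\}^\perp$ is a complement of $u$ in $H_u$ and is stable under conjugation. For $v\in V$ take a holomorphic curve $u+tv+t^2v'+\cdots$ on the cone over $A$. Then $B(v,v)=2\xi\cdot v'$ is the second fundamental form, and \eqref{eq:support} gives $|s(v)+B(v,v)|\le c\|v\|^2$. A complex symmetric bilinear form has the same norm as its quadratic form, so $|v\cdot\bar v+B(v,\bar v)|\le c\|v\|^2$. Since $c<1$, the form $B$ has no kernel. The Gauss map of $A$ is thus an immersion at $u$.
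\end{proof}

\subsection{Tool set 3: Tangent cones}

The first lemma is an elementary instance of the duality between limits of tangent hyperplanes and tangent cones, studied by L\^e and Teissier \cite{LT}.

\begin{lem}\label{lem:secant}
Let $D$ be a smooth hypersurface in a complex manifold $U$, and let $x,N:U\to\C^n$ be holomorphic, with $N$ nowhere zero and $N\cdot dx=0$. Assume that $x$ has generic rank $n-1$ and that $(x,[N]):D\to\C^n\times\P^{n-1}$ has generic rank at least $n-2$. Let $\omega\in D$ be generic, and let $v\in\C^n$ satisfy
\begin{equation}\label{eq:secant}
v\cdot N(\omega)=0,\qquad v\cdot dN=0\ \text{ on }\ker d_\omega(x|_D).
\end{equation}
Then there are points $\omega_\delta\to\omega$ such that $x(\omega_\delta)=x(\omega)+\delta v+o(\delta)$ as $\delta\downarrow0$.
\end{lem}

\begin{proof}
Near a generic point, $Y=x(D)$ is a manifold, say of dimension $j$. The solutions of \eqref{eq:secant} form a space $V$ that contains $T_{x(\omega)}Y$, and $\dim V\le\min(j+1,n-1)$ by the rank assumption. If $j=n-1$ there is nothing to prove.

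Otherwise, fix a linear map $\pi:\C^n\to\C^j$ that is a local chart of $Y$, and define $y:U\to Y$ by $\pi(x-y)=0$. If $\varepsilon=0$ is an equation of $D$, then $x-y=\varepsilon^c\xi$ with $c\ge1$ and $\xi(\omega)\ne0$ for generic $\omega$. As $\pi\xi=0$, the vector $\xi(\omega)$ is not tangent to $Y$.

The map $(y,\varepsilon)$ is a submersion, and on a fiber of $y$ the equation $N\cdot dx=0$ becomes
$$
c\,(N\cdot\xi)\,d\varepsilon+\varepsilon\,N\cdot d\xi=0 .
$$
So $N\cdot\xi=0$ on $D$. Evaluating on vectors with $d\varepsilon=0$ and letting $\varepsilon\to0$, we also get $N\cdot d\xi=0$ on $\ker d(x|_D)$. Hence $\xi(\omega)\in V$, and $V=T_{x(\omega)}Y+\C\xi(\omega)$. Write $v=\eta+\lambda\xi(\omega)$ accordingly, and choose $\omega_\delta$ with $y=x(\omega)+\delta\eta+o(\delta)$ and $\varepsilon^c=\lambda\delta$.
\end{proof}

\begin{lem}\label{lem:square}
Let $F=F_\mu+F_{\mu+1}+\cdots$, $\mu\ge1$, be an irreducible polynomial such that $s(\nabla F)$ is the square of a rational function on $\{F=0\}$. If $N$ is isotropic and $\nabla F_\mu(N)=\kappa N$ with $\kappa\ne0$, then $F_\mu(N)=F_{\mu+1}(N)=0$.
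\end{lem}

\begin{proof}
Euler's identity gives $F_\mu(N)=0$. Consider the polynomials $\widetilde F(\delta,\xi)=\delta^{-\mu}F(\delta\xi)$ and $G(\delta,\xi)=\delta^{2-2\mu}s(\nabla F(\delta\xi))$. At $(0,N)$ both vanish, and
\begin{align*}
d\widetilde F&=F_{\mu+1}(N)\,d\delta+\kappa N\cdot d\xi,\\
dG&=2\kappa(\mu+1)F_{\mu+1}(N)\,d\delta+2\kappa^2(\mu-1)N\cdot d\xi .
\end{align*}
The hypersurface $\widetilde F=0$ is smooth at this point. On it, $G$ is the square of a rational function, which must be regular at the point. So $G$ vanishes there to second order, and $dG$ is a multiple of $d\widetilde F$. Comparing the coefficients gives $F_{\mu+1}(N)=0$.
\end{proof}

\section{Curves of constant width}\label{sec:plane}

\subsection{The degree of a parallel curve}

Identify $\R^2$ with $\C$ and write $u=e^{i\theta}$. Then $m'=i\rho e^{i\theta}$, where $\rho=p+p''$ satisfies $\rho(\theta+\pi)=-\rho(\theta)$ and $|\rho|\le r$. If $\partial K$ lies on an algebraic curve, then $K$ is semialgebraic, and the circle splits into finitely many arcs on which $p$ is analytic.

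Let $M$ be an irreducible curve with infinitely many real points, other than a line or a circle. The functions $Z_0=x_1+ix_2$ and $W_0=x_1-ix_2$ have the same degree $e\ge2$ on its normalization. So $M$ has bidegree $(e,e)$ in $\P^1\times\P^1$, and its genus $\gamma$ and the sum $\delta$ of the delta invariants of its singular points there satisfy
\begin{equation}\label{eq:genus}
\gamma+\delta=(e-1)^2 .
\end{equation}

Let $S$ be the smooth, possibly disconnected, double cover of the normalization given by $z^2=-dZ_0/dW_0$. Let $\sigma$ be its involution, so that $z\circ\sigma=-z$. The function $z$ is the unit normal, and
\begin{equation}\label{eq:offset}
Z=Z_0+rz,\qquad W=W_0+r/z,\qquad dZ=-z^2\,dW,
\end{equation}
parametrize the curve $X_M$ parallel to $M$ at distance $r$. No component of $X_M$ is a point, a line or a circle. Complex conjugation exchanges $Z$ with $W$ and $z$ with $1/z$. It preserves each component of $S$, since it fixes the points over the regular real points of $M$.

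Let $d(M)$ be the number of poles on $S$ of a generic linear combination of $Z$ and $W$. This is the degree of $X_M$ when $S\to X_M$ is birational.

\begin{lem}\label{lem:plane}
We always have $d(M)\ge6$. If $M$ contains $m(\bbS)$ for a semialgebraic body of constant width, and $m$ is not constant on any arc, then $d(M)\ge8$.
\end{lem}

\begin{proof}
At a pole $P$ of $z$, let $l_P\ge1$, $a_P\ge0$ and $b_P\ge0$ be the pole orders of $z$, $Z$ and $Z_0$, and put $a=\sum a_P$. Since $Z-Z\circ\sigma=wz$, we have $l_P\le\max(a_P,a_{\sigma P})$, so $a\ge1$. Where $z\neq0,\infty$, the functions $Z,W,Z_0,W_0$ have poles of the same orders; let $2c$ be the sum of these orders on $S$. By \eqref{eq:offset} and conjugation, $d(M)=2a+2c$. Assume that $d(M)<8$, that is, $a+c\le3$.

The form $dW$ has no residues, so $a_P\ne2l_P$. If $a_P>2l_P$, then $a_{\sigma P}=a_P=b_P\ge3$. This forces $\sigma P=P$. But then $b_P$ is even and $a\ge4$. Hence $a_P<2l_P$. So $W$ is finite at the poles of $z$, and $Z$ is finite at its zeros. Consequently
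\begin{equation}\label{eq:count}
\deg W=\deg Z=a+2c,\qquad 2e=\sum b_P+2c .
\end{equation}

Call $P$ \emph{special} if $a_P<l_P$. At a nonspecial point, $b_P\le a_P$. At a special point, $a_{\sigma P}=b_P=b_{\sigma P}=l_P$. Moreover, by \eqref{eq:offset}, $W-W(P)$ vanishes at $P$ to order $2l_P-a_P$ if $a_P>0$, and to order at least $2l_P+1$ if $a_P=0$. In both cases the order is at least $3$. Since also $W(\sigma P)=W(P)$, a special point forces $a+2c\ge4$. If there are no special points, then $a+2c\ge2e\ge4$ as well. As $a\ge1$, we conclude that $a+c=3$, which proves the first claim.

Now let $M\supset m(\bbS)$. The function $\rho$ is orthogonal to the trigonometric polynomials of degree at most $2$. By the Sturm--Hurwitz theorem, it changes sign at three or more values of $\theta$ modulo $\pi$. At such a value, two distinct arcs of $M$ leave $m(\theta)$ in the same direction. They lie either on one singular branch or on two tangent branches. Different values give different tangents, so $\delta\ge3$. Equality holds only if the singularities of $M$ are exactly three ordinary cusps, all finite and with real tangents.

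By \eqref{eq:genus}, $e\ge3$, and then \eqref{eq:count} gives $\sum b_P\ge2a$. On each $\sigma$-orbit we have $\sum b_P\le2\sum a_P$, with equality only for an orbit $\{P,\sigma P\}$ with $P$ special and $a_P=0$. So all the orbits are of this kind, $e=3$, and $\sigma$ has no fixed points.

Suppose that $S$ is disconnected. On the component containing a special point $P$, the degree of $W$ equals that of $Z$, which is at most $a+c-a_{\sigma P}<3$. This contradicts the order of $W-W(P)$.

So $S$ is a connected unramified double cover, and $\gamma\ge1$. By \eqref{eq:genus}, $\delta=3$. We now count the divisor of $dZ_0$ on the normalization of $M$. A pole of $z^2$ and the conjugate zero contribute $(-l_P-1)+(l_P-1)=-2$. Every other pole of $Z_0$ is simple, as $M$ is smooth there, and contributes $-2$. The remaining zeros are the three cusps, and they are simple. Thus a canonical divisor has odd degree, which is absurd.
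\end{proof}

\subsection{Curves of degree at most seven}

\begin{thm}\label{thm:plane}
Let $K\subset\R^2$ be a body of constant width. If a nonzero polynomial of degree at most $7$ vanishes on $\partial K$, then $K$ is a disk or a Reuleaux triangle.
\end{thm}

\begin{proof}
Let $X$ be the complex zero set of the polynomial. We first show that $\rho$ is piecewise constant. Suppose that it is analytic and nonconstant on some arc, and let $M$ be the Zariski closure of the image of this arc under $m$. Then $X_M\subset X$.

We claim that $S\to X_M$ is birational. View $S$ as a curve in the space $(Z,W,z)$, and put
$$
\iota(Z,W,z)=(Z,W,-z),\qquad T(Z,W,z)=(Z+wz,W+w/z,z),
$$
so that $\sigma=T\iota$. Since $X_M$ determines $z^2$, the claim can fail only if $\iota S_1\subset S$ for a component $S_1$ of $S$. If $\iota S_1=\sigma S_1$, this curve is invariant under $T$ and so contains infinitely many lines, which is impossible. In particular, the claim holds whenever $S$ is connected.

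The remaining possibility is $\iota S_1=S_1\ne\sigma S_1$. Then $S_1$ is the connected double cover of its image $M_1$, and $\sigma S_1=TS_1$ parametrizes the parallel curve of $M_1$ at distance $w$. That parametrization is birational, so by Lemma~\ref{lem:plane} its image has degree at least $6$. The image differs from $M_1$, because $S_1$ is the only curve of unit normals over $M_1$. This gives $\deg X\ge8$, and the claim follows.

Thus $\deg X_M=d(M)\ge6$, and $X$ consists of $X_M$ and at most a line. In particular $X$ contains no circle, so $\rho$ is not constant on any arc. Every other arc therefore gives a curve $M'$ with $X_{M'}=X_M$.

We compare $M$ and $M'$ in tangent coordinates. For generic $z$, the values of $t$ for which the line $Z/z+zW=2t$ is tangent to $M$ are the simple roots of a monic polynomial $\varphi_M(t)$. Since $S$ and $\iota S$ have no common component, the corresponding polynomial of $X_M$ is $\varphi_M(t-r)\varphi_M(t+r)$. So the rational function $\varphi_M/\varphi_{M'}$ is periodic, hence constant, and $M'=M$. Now $M$ contains $m(\bbS)$, and Lemma~\ref{lem:plane} gives $\deg X\ge8$, a contradiction.

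So $\rho$ is piecewise constant. The center of curvature $m-\rho e^{i\theta}$ is then piecewise constant and $\pi$-periodic. It is the center of arcs of $\partial K$ of radii $r\pm\rho$, one of which may be zero. When $\rho$ jumps by $J$ at $\theta$, the center jumps by $-Je^{i\theta}$. If there are no jumps, $K$ is a disk. Otherwise the centers are the vertices of a closed polygon with pairwise nonparallel sides. As $X$ contains at most three circles, this polygon is a triangle, and $\rho$ takes only the values $0,\pm r$.

Let $\rho_1,\rho_2,\rho_3,-\rho_1$ be the consecutive values of $\rho$. The three jumps occur within a half-turn and satisfy $\sum J_je^{i\theta_j}=0$, so their signs alternate. Hence the sides of the triangle have lengths $\alpha+\beta$, $\beta+\gamma$, $\gamma+\alpha$, where $(\alpha,\beta,\gamma)=\pm(-\rho_1,\rho_2,-\rho_3)$. By the triangle inequality $\alpha,\beta,\gamma>0$, so all three equal $r$. The triangle is equilateral with side $w$, and $K$ is a Reuleaux triangle.
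\end{proof}

\section{Hypersurfaces parallel to themselves}\label{sec:self}

In this section $n\ge3$, the body $K\subset\R^n$ has constant width and is not a ball, and $f$ defines $K$. In particular, $K$ is semialgebraic.

\subsection{The antipodal involution}\label{sec:inv}

Some real irreducible factor of $f$ has a zero set of dimension $n-1$. It changes sign \cite[Theorem 4.5.1]{BCR}, and so it is irreducible over $\C$. The interior and the exterior of $K$ stay connected when $\Sigma$ is removed. The factor therefore has opposite signs on them and vanishes on all of $\partial K$.

So we may and do assume that $f$ is irreducible, and positive outside a ball. Its degree $d$ is even. Put $X=\{f=0\}\subset\C^n$. Every smooth real point of $X$ lies on $\partial K$.

\begin{prop}\label{prop:inv}
There is a real rational unit normal $\nu:X\dashrightarrow Q$ such that $\sigma(x)=x-w\nu(x)$ is a birational involution of $X$ with $\nu\circ\sigma=-\nu$. The map $\nu$ is dominant, of odd degree $k$. For generic $u\in\bbS$, the only real point of $\nu^{-1}(u)$ is $x_K(u)$.
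\end{prop}

\begin{proof}
Choose a small connected open set $U\subset\bbS$ on which $x_K$ is an analytic embedding and $u\mapsto x_K(-u)$ has constant rank. Suppose that this rank is less than $n-1$. Then $Y=x_K(-U)$ has codimension at least $2$, and $U$ is identified with an open part of its connected unit normal bundle. By analyticity, $(y,u)\mapsto y+wu$ maps the whole bundle into $Z_\R(f)$, with generic rank $n-1$, and hence into $\partial K$. But the points $y\pm wu$ are at distance $2w$. So the rank is $n-1$.

Let $L$ be the Zariski closure of $\{(x_K(u),u):u\in U\}$, and put $\iota(x,\nu)=(x,-\nu)$ and $\sigma(x,\nu)=(x-w\nu,-\nu)$. The variety of unit normals of $X$ is $L\cup\iota L$. By the previous paragraph, $\sigma L$ is one of its components. If $\sigma L=\iota L$, then $L$ is invariant under $(x,\nu)\mapsto(x-w\nu,\nu)$. Then $X$ contains its generic normal line, which is transversal to it. Hence $\sigma L=L\ne\iota L$, and $L\to X$ is birational. This defines $\nu$.

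For generic $u\in\bbS$, the fiber $\nu^{-1}(u)$ consists of $k$ points $x$, and $X$ is smooth at $x$ and at $\sigma x$. A real point of the fiber must be $x_K(u)$ or $x_K(-u)$. In the second case $\sigma x=x_K(-u)-wu$ would be a smooth real point outside $K$. So the fiber has at most one real point. It has one for $u\in U$, so $k$ is odd. It then has one for all generic $u$.
\end{proof}

\subsection{The family of parallel hypersurfaces}

Let $\cW\subset\C^n\times\C$ be the closure of the image of
\begin{equation}\label{eq:param}
(x,t)\mapsto(y,t),\qquad y=x+(t-r)\nu(x),\quad x\in X .
\end{equation}
It is an irreducible real hypersurface $P(y,t)=0$ that dominates $\C^n$. The involution $\sigma$ shows that $P$ is even in $t$. Such polynomials are known as generic offset or distance polynomials, see \cite{SS,HW,OS}. On $\cW$ we have
\begin{equation}\label{eq:eikonal}
\nu\cdot dy=dt .
\end{equation}
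So the gradient of a simple root $t(y)$ is $\nu$, and \eqref{eq:param} is birational over $\R$.

\begin{prop}\label{prop:real}
The total degree of $P$ is greater than $6$.
\end{prop}

\begin{proof}
Regard $P$ as a polynomial in $T=t^2$. By Proposition~\ref{prop:inv} and continuity, $\cW$ contains all the points $(m(u)+tu,t)$ with $u\in\bbS$ and $t\in\R$. Conversely, let $y$ be real and generic, and let $T$ be a real root. Then $\nabla T=2t\nu$ is real, so $4T=s(\nabla T)\ge0$, and $t,\nu,x$ are real. Thus
\begin{equation}\label{eq:roots}
T=t^2,\qquad y=m(u)+tu,\qquad\nabla T=2tu\qquad\text{for some } t>0,\ u\in\bbS .
\end{equation}
For large $\|y\|$, the map $u\mapsto(y-m(u))/\|y-m(u)\|$ is a contraction of $\bbS$. So there is then exactly one real root, and $\deg_TP$ is odd.

Put $R(y)=\max_{u\in\bbS}(y\cdot u-p(u))$. At a maximizer, $y=m(u)+R(y)u$. So $R^2$ is a root, and by \eqref{eq:roots} it is the largest real root for generic $y$. The function $R$ is convex and tends to infinity. It is positive, since $p$ is odd and not linear. Place the origin at a minimum of $R$. The points $m(u)+tu$ with $0<t<R(0)$ cover an open set, on which there are at least two real roots. Hence $\deg_TP\ge3$.

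Assume that $\deg P\le6$. Then $P$ is a cubic in $T$ with constant leading coefficient. Adding a suitable quadratic polynomial in $y$ to $T$ gives a variable $S$ in which the equation reads
\begin{equation}\label{eq:cubic}
S^3+A(y)S+B(y)=0,\qquad\deg A\le4,\quad\deg B\le6 .
\end{equation}
Let $S_+$ be the root corresponding to $R^2$, and let $\psi(v)$ be its one-sided derivative at $0$ in the direction $v$. Up to a linear term and a positive factor, $\psi$ is the support function of the convex hull of the set $C\subset\bbS$ where $-p$ is maximal. This hull contains $0$, by minimality. The set $C$ contains no antipodal pair, since $R(0)>0$. It follows that
\begin{equation}\label{eq:noell}
\psi\ne\lambda+\sqrt\beta\quad\text{for every linear form $\lambda$ and quadratic form $\beta\ge0$}.
\end{equation}
Indeed, otherwise the hull would be an ellipsoid, possibly of lower dimension, with all its extreme points on $\bbS$. It would then be a section of the unit ball through $0$, and $C$ would be symmetric.

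If $S_+(0)$ were a simple root of \eqref{eq:cubic}, then $\psi$ would be linear. If it were a double root, Weierstrass preparation would give $S_+=\alpha+\sqrt\beta$ near $0$, with $\alpha,\beta$ analytic and $\beta\ge\beta(0)=0$. Both cases contradict \eqref{eq:noell}. So the root is triple, and $S_+(0)=A(0)=B(0)=0$.

As $S_+=O(\|y\|)$, equation \eqref{eq:cubic} gives $B_1=0$ and $A_1\psi+B_2=0$. If $A_1\neq0$, then $\psi$ is odd and convex, hence linear. So $A_1=B_2=0$, and $\psi$ is a root of $\zeta^3+A_2\zeta+B_3$. If the discriminant of this cubic vanished identically, the cubic would be $(\zeta-\lambda)^2(\zeta+2\lambda)$ with $\lambda$ linear. Then $\psi$ would be linear or equal to $\max(\lambda,-2\lambda)$, against \eqref{eq:noell}. For generic real $v$, the numbers $\psi(v)$ and $-\psi(-v)$ are distinct real roots. So there are three simple real roots.

Fix a generic $v$, and consider the real plane cubic
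$$
\Gamma:\quad\zeta^3+\lambda^{-2}A(\lambda v)\,\zeta+\lambda^{-3}B(\lambda v)=0
$$
in the variables $(\lambda,\zeta)$. It has three real points over small $|\lambda|$ and one over large $|\lambda|$. So its discriminant in $\zeta$ changes sign at some $\lambda_1<0$ and at some $\lambda_2>0$. By \eqref{eq:roots}, the slopes of the real branches are bounded near $\lambda_1$ and $\lambda_2$. Therefore the multiple roots over $\lambda_1$ and $\lambda_2$ are singular points of $\Gamma$, and $\Gamma$ is the union of the line through them and a conic. The discriminant of the conic then has simple zeros at $\lambda_1$ and $\lambda_2$. There the conic has real vertical tangents, which contradicts the bound on the slopes.
\end{proof}

\subsection{The points at infinity}\label{sec:infinity}

Write the leading form as
$$
f_d=s^a g,\qquad s\nmid g .
$$
Let $\widehat X$ be the normalization of the closure of the graph of $(x,\sigma x,\nu)$ in $(\P^n)^3$. The involution $\sigma$ is an automorphism of $\widehat X$. For a prime divisor $\Delta\subset\widehat X$, let $a_\Delta\ge0$ and $l_\Delta\ge0$ be the pole orders of $x$ and $\nu$. By the projection formula, a component $B$ of $\{f_d=0\}\subset\P^{n-1}$ has multiplicity
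\begin{equation}\label{eq:mult}
\sum_{x(\Delta)=B}a_\Delta\deg(\Delta\to B).
\end{equation}

Near a generic point of $\Delta=\{\varepsilon=0\}$, write $x=\varepsilon^{-a_\Delta}\xi$ and $\nu=\varepsilon^{-l_\Delta}q$. The vector $q$ is isotropic on $\Delta$ exactly when $l_\Delta>0$. If $a_\Delta>0$, the equation $q\cdot dx=0$ gives
\begin{equation}\label{eq:polar}
q\cdot\xi=q\cdot d\xi=\xi\cdot dq=0\qquad\text{along }\Delta .
\end{equation}
In particular, if $x(\Delta)$ is a component $B$, then $[q]$ sweeps out $B^*$.

\begin{lem}\label{lem:infinity}
\begin{enumerate}[(i)]
\item If a component $B$ of $\{f_d=0\}$ has multiplicity one, then $B^*\subset Q_\infty$.
\item $k\le2a$.
\item If $a\le3$, then $f(x)=G(x,s(x))$ for a polynomial $G$ of degree $d-a$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Exactly one $\Delta$ lies over $B$, and it maps birationally. If $B^*\not\subset Q_\infty$, then $\nu$ is finite along $\Delta$, so $x$ and $\sigma x$ have the same limit at infinity. Hence $\sigma$ fixes $\Delta$ pointwise. This contradicts $\nu\circ\sigma=-\nu$.

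(ii) Let $\mathcal A$ be the set of $\Delta$ with $\nu(\Delta)=Q_\infty$, and let $\deg\Delta$ be the degree of $\nu|_\Delta$. By \eqref{eq:polar}, $x(\Delta)=Q_\infty$ if and only if $\Delta\in\mathcal A$ and $a_\Delta>0$, and in that case $\xi$ is parallel to $q$. So
$$
a=\sum_{\mathcal A}a_\Delta\deg\Delta,\qquad k=\sum_{\mathcal A}l_\Delta\deg\Delta .
$$
Finally, $w\nu=x-\sigma x$ gives $l_\Delta\le a_\Delta+a_{\sigma\Delta}$.

(iii) Use coordinates $x=(Z,W,x')$ in which $s=ZW+x'\cdot x'$. Let $\Delta\in\mathcal A$ with $a_\Delta>0$. Rescale $q$ so that $q=\tau\nu=(1,\tau^2-\beta\cdot\beta,\beta)$. At a generic point of $\Delta$ we can take local coordinates $(\varepsilon,\beta)$ with $\tau=\varepsilon^{l}$, where $l=l_\Delta$. The function $Z$ has a pole of order $a_\Delta$. For $\chi=x\cdot q$ we have $d\chi=x\cdot dq$, and a direct calculation gives
\begin{equation}\label{eq:chi}
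\partial_\varepsilon\chi=l\varepsilon^{2l-1}Z,\qquad s(x)=2Z\chi-Z^2\tau^2+\nabla_\beta\chi\cdot\nabla_\beta\chi .
\end{equation}
A derivative has no simple pole, so $a_\Delta\ne2l$.

Suppose that $a_\Delta>2l$. Then $a_\Delta\ge3$, and $x$ and $\sigma x$ have the same leading term along $\Delta$. If $\sigma$ does not fix $\Delta$ pointwise, then $a\ge2a_\Delta\ge6$. If it does, it changes the sign of $\varepsilon$ to first order, so $a_\Delta$ is even and $a\ge4$. Both are excluded.

Hence $a_\Delta<2l$. By \eqref{eq:chi}, $\chi$ and $s(x)/Z$ are holomorphic. Near a generic point of $Q_\infty$, the equation $Z^{-d}f$ of the closure of $X$ is a unit times a Weierstrass polynomial of degree $a$ in the local coordinate $s/Z^2$. We have just shown that its roots are $O(1/Z)$. So it lies in the ideal $(1/Z,s/Z^2)^a$. This means that $s^{a-j}$ divides $f_{d-j}$ for $0\le j\le a$, which is the assertion.
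\end{proof}

The next lemma is needed only when real points at infinity are allowed.

\begin{lem}\label{lem:end}
If $d=6$ and $a=2$, then the quadratic form $g$ is definite.
\end{lem}

\begin{proof}
We have $g\ge0$. Suppose that $g(\eta)=0$ for some $\eta\in\bbS$. Since $f(\lambda\eta)>0$ as $\lambda\to\pm\infty$, we get $f_5(\eta)=0$. So as $\lambda\to+\infty$, the polynomials $F_\lambda(x)=\lambda^{-4}f(x+\lambda\eta)$ converge to a nonnegative polynomial with leading form $g$. After a translation, the limit is $g+\kappa$ with $\kappa\ge0$.

Let $\xi$ be a real unit eigenvector of $g$ with eigenvalue $\gamma>0$, and write $x=\zeta\xi+z$ with $z\perp\xi$. On a large fixed polydisk and for large $\lambda$, the equation $F_\lambda=0$ is equivalent to
$$
(\zeta-\alpha_\lambda(z))^2+\beta_\lambda(z)=0 .
$$
Here $\alpha_\lambda$ and $\beta_\lambda$ are holomorphic and real for real $z$, and $\alpha_\lambda\to0$, $\beta_\lambda\to(g+\kappa)/\gamma$ uniformly. For real $z$ we have $\beta_\lambda>0$, because $Z_\R(f)$ is compact.

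Let $z_\lambda$ minimize $\sqrt{\beta_\lambda}+\|z\|^2$ on the real unit ball. Then $z_\lambda\to0$, and $\nabla\sqrt{\beta_\lambda}(z_\lambda)=-2z_\lambda\to0$. The point of the sheet $\zeta=\alpha_\lambda+i\sqrt{\beta_\lambda}$ over $z_\lambda$ tends to $i\sqrt{\kappa/\gamma}\,\xi$, and its unit normals tend to $\pm\xi$. Applying $\sigma$ and passing to the limit, we obtain $\gamma(i\sqrt{\kappa/\gamma}\pm w)^2+\kappa=0$ for one choice of sign. But the real part of the left side is $\gamma w^2\ne0$.
\end{proof}

\subsection{Isotropic lines}

The polynomial $P(y,r)$ is divisible by $f$, but in general it may have other factors, so Proposition~\ref{prop:real} does not yet bound $d$. We exclude such factors by counting intersections with isotropic lines. The count is the analogue in $\C^n$ of the one made at special points in Lemma~\ref{lem:plane}.

\begin{prop}\label{prop:contact}
If $a\le3$ and $d-a\le3$, then $\deg P=d$.
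\end{prop}

\begin{proof}
\emph{Step 1: reduction to the poles of $\nu$.} Suppose that $t$ divides the leading form of $P$. For generic $y_0$, small fixed $c>0$ and large $\lambda$, there is then a holomorphic root $t(y)=o(\lambda)$ on the ball $\|y-\lambda y_0\|<c\lambda$. By Cauchy's estimate $\nabla t\to0$ at the center, whereas $s(\nabla t)=1$. So $\deg P=\deg P(\cdot,r)$, and it is enough to show that $P(\cdot,r)$ is a constant multiple of $f$.

Put $\theta=t-r$. The divisor of $P(\cdot,r)$ is the image of the divisor of $\theta$ on the normalization of $\cW$. Let $D$ be a component of the latter, and let $Y\subset\C^n$ be its image. If $\nu$ has no pole along $D$, then the inverse of \eqref{eq:param} is regular at the generic point of $D$ and identifies $D$ with $X\times\{r\}$. This accounts for $X$, with multiplicity one.

Assume then that $\nu=q/\tau$ near a generic point of $D$, where $q\ne0$ and $\tau$ vanishes on $D$. By \eqref{eq:eikonal}, $q$ is an isotropic normal of $Y$, so $Y\ne X$. We will reach a contradiction by showing that $f$ vanishes on $Y$.

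\emph{Step 2: inversion.} Consider the two points $x_1=y-\theta\nu$ and $x_2=y-(\theta+w)\nu$ of $X$. Choose the origin generically, so that $y\cdot q$ and $s(y)$ do not vanish identically on $D$. If $x_1$ has no pole along $D$, require the same of $s(x_1)$. Rescale $q$ and $\tau$ so that $y\cdot q=1$.

The inversion $x\mapsto x/s(x)$ takes $X$ to the zero set $X'$ of $F(x)=s^{d-a}f(x/s)$. By Lemma~\ref{lem:infinity}(iii), $F$ is a polynomial of degree at most $3$ in $x$ and $s(x)$. Hence
\begin{equation}\label{eq:three}
\text{$F$ has degree at most $3$ on every isotropic line.}
\end{equation}
The lowest homogeneous part of $F$ is $g$, so $s\nmid F$ and $F$ is irreducible. Inversion is conformal, so $X'$ has a rational unit normal, and Lemma~\ref{lem:square} applies at each of its points.

For $x=y-c\nu$, the inverse point and the normal $N=s(x)q-2(q\cdot x)x$ of $X'$ at that point are
$$
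x'=\frac{\tau y-cq}{\tau(s(y)+c^2)-2c},\qquad N=(s(y)-c^2)q-2(1-c\tau)y .
$$
Taking $c=\theta$ and $c=\theta+w$ gives pairs $(x_1',N_1)$ and $(x_2',N_2)$. Both are holomorphic near a generic point of $D$. On $D$,
$$
x_2'=q/2,\qquad N_1=s(y)q-2y,\qquad N_2=N_1-w^2q,
$$
and $s(q)=s(N_1)=0$, $q\cdot N_1=-2$.

The isotropic line $\ell=q/2+\C N_1$ contains $y/s(y)$. It also contains $x_1'$. Indeed, if $\theta/\tau$ has a finite value $b$, then $x_1'=q/2-N_1/(2s(y)-4b)$, and if $\theta/\tau$ has a pole, then $x_1'=x_2'$. By \eqref{eq:three}, it suffices to find four zeros of $F$ on $\ell$, counted with multiplicity.

\emph{Step 3: three zeros at $x_1'$.} The lines $\ell$ cover an open part of the inverse of $Y$. So $(x_1',[N_1])$ has rank at least $n-2$ on $D$. Fix a generic point of $D$ and expand $F=F_\mu+F_{\mu+1}+\cdots$ about $x_1'$, with $F_\mu\ne0$.

Since $s(N_1)=0$ on $D$, Lemma~\ref{lem:secant} applies with $v=N_1$. At the resulting points of $X'$, the gradient of $F$ is a multiple of the normal. Passing to the limit,
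$$
F_\mu(N_1)=0,\qquad\nabla F_\mu(N_1)=\kappa N_1\quad\text{for some }\kappa\in\C.
$$
So $F|_\ell$ vanishes at $x_1'$ to order at least $\mu+1$. By Lemma~\ref{lem:square}, the order is at least $\mu+2$ if $\kappa\ne0$, which is always the case when $\mu=1$. Thus the order is at least $3$. If $x_2'\ne x_1'$, then $x_2'$ is the fourth zero.

\emph{Step 4: the case $x_1'=x_2'$ on $D$.} The normals $N_1$ and $N_2$ are independent, so $\mu\ge2$. By Step 3, only the case $\mu=2$, $\kappa=0$ remains. Let $H$ be the Hessian matrix of $F_2$, so that $HN_1=0$.

The pair $(x_2',[N_2])$ determines $q$, and then $N_2$ and $N_1$, because $q\cdot N_2=-2$. So it also has rank at least $n-2$ on $D$. Put $v=N_1+w^2q$. Then $v\cdot N_2=0$. Along the fibers of $x_2'|_D$ we have $dq=0$, so there
$$
v\cdot dN_2=N_1\cdot dN_1+w^2\,d(q\cdot N_1)=0 .
$$
Lemma~\ref{lem:secant}, applied to $(x_2',N_2)$, now shows that $Hv$ is a multiple of $N_2$. But $N_1\cdot Hv=0$ and $N_1\cdot N_2=2w^2$. Hence $Hv=0$.

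Return to the points of $X'$ from Step 3, whose displacement from $x_1'$ is $\xi=\delta N_1+o(\delta)$. At these points, $\nabla F=H\xi+O(\delta^2)$ is a multiple of $N_1+o(1)$. Multiply by $v$, and use $Hv=0$ and $v\cdot N_1=-2w^2$. We get $\nabla F=O(\delta^2)$. So $H\xi=O(\delta^2)$, and $F_2(\xi)=O(\delta^4)$. The equation $F=0$ now gives $F_3(N_1)=0$, and the zero at $x_1'$ has order at least $4$.
\end{proof}

\section{Bodies of least degree}\label{sec:main}

\begin{thm}\label{thm:main}
Let $n\ge2$, let $K\subset\R^n$ be a body of constant width other than a ball, and let $f$ define $K$ in the sense of Definition~\ref{def:defines}. If $n\ge3$, assume at least one of the following:
\begin{enumerate}[(a)]
\item the projective closure of $\{f=0\}$ has no real points at infinity;
\item the support function of $K$ is $C^\infty$ on $\bbS$.
\end{enumerate}
Then $\deg f\ge8$. For every $n$, equality is attained by a polynomial with $Z_\R(f)=\partial K$ for which both (a) and (b) hold.
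\end{thm}

\begin{proof}
The last assertion is Example~\ref{ex:octic}. For $n=2$, apply Theorem~\ref{thm:plane}: a polynomial that vanishes on the boundary of a Reuleaux triangle vanishes on three full circles, so it does not define the triangle.

Let $n\ge3$. Passing to an irreducible factor as in Section~\ref{sec:inv} preserves (a) and (b). Suppose that $d<8$. As $d$ is even, $d\le6$, and $1\le a\le3$ by Lemma~\ref{lem:infinity}(ii). Propositions~\ref{prop:real} and~\ref{prop:contact} give $d-a\ge4$. So $d=6$ and $a\in\{1,2\}$.

If $a=2$, then $g$ is definite by Lemma~\ref{lem:end}. The smooth quadric $\{g=0\}$ has multiplicity one, so its dual is $Q_\infty$ by Lemma~\ref{lem:infinity}(i). Then $g$ is a multiple of $s$, contrary to its definition.

Hence $a=1$. The degree $k$ is odd and at most $2$, so $\nu:X\dashrightarrow Q$ is birational. The map $x-r\nu$ is then a rational even map on $Q$, and it equals $m$ at generic points of $\bbS$. Therefore $p(u)=m(u)\cdot u$ is a quotient $p_1/p_2$ of coprime real forms, and
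\begin{equation}\label{eq:rational}
x=\nabla p(\nu)+r\nu\qquad\text{on }Q .
\end{equation}
The form $p_2$ is not constant, since $K$ is not a ball.

Let $A=\{\varphi=0\}\ne Q_\infty$ be an irreducible component of $\{p_2=0\}$. We claim that $A^*$ is not a hypersurface. The set $Q\cap\{\varphi=0\}$ covers $A$ twice. Along it, \eqref{eq:rational} has a pole of order at least $2$, in the direction $\nabla\varphi$. If $A^*$ were a hypersurface, it would have multiplicity at least $4$ in $f_d$, by \eqref{eq:mult}. It is not a hyperplane, by biduality. This would give $d\ge8$, and the claim follows.

Assume (b). A smooth semialgebraic function is analytic \cite[Proposition 8.1.8]{BCR}. Coprime polynomials have no common local analytic factor, so $p_2$ has no zeros on $\bbS$. By Lemma~\ref{lem:dual} and the claim, we may take $p_2=s^j$ with $j\ge1$. On $Q$ we then have $\nabla p=\nabla p_1-2jp_1\nu$, which has a pole of order $2j+2\ge4$ along $Q_\infty$. So $a\ge4$, a contradiction.

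Assume (a). Let $B$ be a component of $\{g=0\}$, and let $\Delta$ be a divisor over it. By Lemma~\ref{lem:dual}, $A=B^*$ is a hypersurface, and $A\ne Q_\infty$ since $B\ne Q_\infty$. By \eqref{eq:polar}, $\nu$ maps $\Delta$ onto a divisor of $Q$ lying over $A$. Since $\nu$ is birational, \eqref{eq:rational} has a pole along this divisor. So $A$ is a component of $\{p_2=0\}$ whose dual $B$ is a hypersurface, contrary to the claim.
\end{proof}

\begin{remark}
\begin{enumerate}[a)]
\item The requirement that $f$ define $K$ cannot be weakened to vanishing on $\partial K$ for arbitrary bodies. Rotating a Reuleaux triangle about an axis of symmetry gives a body of constant width in $\R^n$ whose boundary lies on the union of a sphere and a quartic, of total degree $6$.
\item It can be so weakened when $h|_\bbS$ is a smooth rational function, for instance a finite sum of spherical harmonics as in \cite[\S3]{BB}. In that case \eqref{eq:rational} parametrizes the Zariski closure of $\partial K$, birationally by the second paragraph of the proof of Proposition~\ref{prop:inv}. The claim above and the argument for (b) use nothing else. So every nonzero polynomial that vanishes on the boundary of such a nonspherical body has degree at least $8$.
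\item We do not know whether (a) and (b) can both be dropped when $n\ge3$. They enter only in the last two paragraphs of the proof. An exception would therefore have to be a sextic with birational Gauss map, with real points at infinity, that defines a body whose support function is not smooth.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} M.~Bardet and T.~Bayen, \emph{On the degree of the polynomial defining a planar algebraic curves of constant width}, arXiv:1312.4358.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{Euler} L.~Euler, \emph{De curvis triangularibus}, Acta Acad. Sci. Petropolitanae (1778), 3--30.

\bibitem{Fillmore} J.~P.~Fillmore, \emph{Symmetries of surfaces of constant width}, J. Differential Geom. \textbf{3} (1969), 103--110.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

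\bibitem{GK} B.~Guilfoyle and W.~Klingenberg, \emph{On $C^2$-smooth surfaces of constant width}, arXiv:0704.3248.

\bibitem{HW} E.~Horobe\c{t} and M.~Weinstein, \emph{Offset hypersurfaces and persistent homology of algebraic varieties}, arXiv:1803.07281.

\bibitem{Howard} R.~Howard, \emph{Convex bodies of constant width and constant brightness}, Adv. Math. \textbf{204} (2006), 241--261.

\bibitem{LT} L\^e D.~T. and B.~Teissier, \emph{Limites d'espaces tangents en g\'eom\'etrie analytique}, Comment. Math. Helv. \textbf{63} (1988), 540--578.

\bibitem{MM} Y.~Martinez-Maure, \emph{Noncircular algebraic curves of constant width: an answer to Rabinowitz}, Canad. Math. Bull. \textbf{65} (2022), 552--556.

\bibitem{MMO} H.~Martini, L.~Montejano, and D.~Oliveros, \emph{Bodies of constant width}, Birkh\"auser, Cham, 2019.

\bibitem{OS} G.~Ottaviani and L.~Sodomaco, \emph{The distance function from a real algebraic variety}, arXiv:1807.10390.

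\bibitem{PW} C.~Panraksa and L.~C.~Washington, \emph{Real algebraic curves of constant width}, Period. Math. Hungar. \textbf{74} (2017), 235--244.

\bibitem{Rab} S.~Rabinowitz, \emph{A polynomial curve of constant width}, Missouri J. Math. Sci. \textbf{9} (1997), 23--27.

\bibitem{SS} F.~San Segundo and J.~R.~Sendra, \emph{Total degree formula for the generic offset to a parametric surface}, arXiv:1004.2156.

\end{thebibliography}

\end{document}
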